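\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A direct construction of the Gromov-Hausdorff limits of leaves in compact foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Lessa's theorem that Gromov-Hausdorff limits of leaves in a compact foliation are smooth limits, and that they lie between the limiting leaf and its holonomy cover. We construct the limit directly as a covering space whose sheets are sequences of plaques. No curvature or injectivity radius estimates are needed, and no compactness theorem for Riemannian manifolds is used. The construction also identifies the covering.
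\end{abstract}

\tableofcontents

\section{Introduction}

By Reeb's local stability theorem \cite{reeb}, a compact leaf with finite holonomy is finitely covered by all the leaves which pass close to it.

For a non-compact leaf one can still compare bounded pieces of it with bounded pieces of its neighbors. \'Alvarez and Candel \cite{alvarez-candel} did this through the leaf function, which sends a point $x$ to the pointed metric space $(L_x,x)$. They showed that for compact foliations it is Gromov-Hausdorff continuous at the leaves without holonomy.

Lessa \cite[Theorems 3.1 and 3.3]{lessa} described what happens at an arbitrary leaf. The leaves of a compact foliation lie in a compact set on which Gromov-Hausdorff convergence is the same as smooth convergence. Moreover, if $x_n \to x$ then every limit of the leaves $L_{x_n}$ covers $L_x$ and is covered by the holonomy cover of $L_x$.

Later Ab\'ert and Biringer \cite[Theorem A.18]{abert-biringer} showed, without assuming the foliation compact, that such a sequence of leaves is smoothly precompact and that its limits cover $L_x$. The topology of smooth convergence and its relation to foliations are studied there and in \cite{universal}.

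The proof in \cite{lessa} first produces an abstract limit manifold. This takes bounds on the curvature and injectivity radius of the leaves, estimates for the metric and the transition maps in normal coordinates, a Cheeger-Gromov compactness theorem, and semicontinuity of the injectivity radius. The covering map is found afterwards, using a specially constructed distance on the foliated space.

Since the limit turns out to be a covering of a known manifold, can one simply write it down?

We will show that one can, and that all the steps just listed can then be omitted. Fix an ultrafilter, and consider sequences $y_n \in L_{x_n}$ which converge to a point of $L_x$, identifying two of them if their leafwise distance tends to zero. Over a plaque $P$ of $L_x$ this space is a disjoint union of copies of $P$, one for each sequence of plaques converging to $P$. So it is a covering of $L_x$, and its monodromy is the action of holonomy on sequences of plaques. Each sheet comes with maps into the leaves $L_{x_n}$, and patching finitely many of these with cutoff functions gives smooth convergence.

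The ingredients are classical. Ultralimits of metric spaces are due to van den Dries and Wilkie \cite{dries-wilkie}. Following chains of plaques into nearby leaves is Reeb's idea (see \cite[Proposition 1.7]{equicontinuous} for a version for foliated spaces). Patching almost equal maps one chart at a time goes back to Cheeger \cite{cheeger} and is also a step in the proof of \cite[Theorem 72]{petersen}. Controlling the derivatives of an isometry through Christoffel symbols is a standard device (see \cite{calabi-hartman} and \cite{hamilton}). Our contribution is the direct construction of the covering, which supplies the limit manifold, its charts, its metric, its completeness and its fundamental group all at once.

The method needs a limiting leaf to build on. It therefore does not reprove the auxiliary compactness theorem \cite[Theorem 4.1]{lessa} for arbitrary manifolds of bounded geometry.

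The article is organized as follows. Section \ref{definitions} contains the definitions and an example. In Section \ref{main} we prove the main theorems, relying on tools from the remaining sections. These are some elementary facts about smooth convergence (Section \ref{convergence}), the construction of the covering (Section \ref{covering}), and the patching argument (Section \ref{embeddings}).

\section{Foliations, holonomy and convergence}\label{definitions}

In this section we fix the setting, which is that of \cite{lessa}, and look at an example.

\subsection{Definitions}

A $d$-dimensional \emph{foliation} is a metric space $X$ with a partition into leaves. Each leaf is a complete connected Riemannian $d$-manifold whose inclusion in $X$ is continuous. We require $X$ to be covered by open sets $U$ admitting \emph{foliated parametrizations}. These are homeomorphisms $h:\R^d \times T \to U$, with $T$ a Polish space, such that:
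\begin{enumerate}
\item Each map $h(\cdot,t)$ is a smooth immersion into one leaf. Its image, an open subset of that leaf, is called a \emph{plaque}.
\item The pullback $g_t$ of the leaf metric under $h(\cdot,t)$ depends continuously on $t$, for the topology of smooth convergence on compact sets.
\end{enumerate}
We call $t$ the transverse coordinate of $h(u,t)$, and write $L_x$ for the leaf through $x$ with basepoint $x$.

A \emph{Riemannian covering} is a pointed local isometry between complete connected Riemannian manifolds. Such a map is a covering map. Conversely, a connected covering space of a complete manifold is complete for the pullback metric, because geodesics lift.

Two parametrizations $h,h'$ are \emph{compatible} if there is a homeomorphism $\psi$ between open subsets of $T$ and $T'$ such that $h(u,t) = h'(u',t')$ implies $t' = \psi(t)$. A \emph{closed chain} covering a loop $\alpha:[0,1] \to L_x$ based at $x$ consists of parametrizations $h_0,\ldots,h_r = h_0$ and times $0 = s_0 < \cdots < s_r = 1$. For each $i<r$ we ask that $\alpha([s_i,s_{i+1}])$ lie in the image of $h_i$, and that $h_i$ be compatible with $h_{i+1}$ through a map $\psi_i$. The \emph{holonomy} of the chain is $\psi_{r-1}\circ\cdots\circ\psi_0$.

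A loop has \emph{trivial holonomy} if it is covered by a closed chain whose holonomy is the identity near the transverse coordinate of $x$. The \emph{holonomy cover} $\widetilde{L_x}^{\hol}$ is the Riemannian covering of $L_x$ associated to the subgroup of $\pi_1(L_x,x)$ formed by the classes of these loops.

We write $B_r(p)$ for open balls and $\overline{B_r}(p)$ for their closures. For pointed proper metric spaces $(Y,o)$ and $(Y',o')$, let $\rho_R$ be the infimum of
\[\rho(o,o') + \rho_H\left(\overline{B_R}(o),\overline{B_R}(o')\right)\]
over all distances $\rho$ on the disjoint union of the two balls which extend the given ones, where $\rho_H$ is Hausdorff distance. \emph{Gromov space} $\GH$ is the set of pointed isometry classes of such spaces with the distance $\sum_{R \ge 1}2^{-R}\min(1,\rho_R)$. A distance preserving bijection between Riemannian manifolds is a smooth isometry \cite{myers-steenrod}, so a point of $\GH$ represents at most one pointed Riemannian manifold.

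Pointed complete connected Riemannian $d$-manifolds $(M_n,o_n,g_{M_n})$ \emph{converge smoothly} to another one $(M,o,g)$ if for every $r>0$ there are pointed smooth embeddings $f_n:B_r(o) \to M_n$, defined for large $n$, such that $f_n^*g_{M_n} \to g$ smoothly on compact sets. As usual, smooth convergence of tensor fields can be measured either by partial derivatives in charts or by covariant derivatives.

\subsection{Example: a suspension}\label{suspension}

Let $\psi$ be a homeomorphism of a compact metric space $T$, with a fixed point $t$. The quotient of $\R \times T$ by $(s+1,\tau) \sim (s,\psi(\tau))$ is a compact foliation, in which the leaf through $x = [0,t]$ is a circle of length one.

Take $t_n \to t$ and let $k_n \le \infty$ be the period of $t_n$. The leaves through the points $[0,t_n]$ converge to the $k$-fold cover of $L_x$ if $k_n$ is eventually equal to $k < \infty$, and to a line if $k_n \to \infty$. In both cases the loop which winds $m$ times around $L_x$ lifts to a loop in the limit exactly when $\psi^m(t_n) = t_n$ for all large $n$. Lemma \ref{monodromy} will show that this is the general pattern.

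\section{Limits of leaves}\label{main}

In this section we prove the main theorems and recall how they yield stability results.

\subsection{Main theorems}

Everything follows from one statement, in which $X$ need not be compact. We allow coverings of leaves as well as leaves, so that the class of manifolds considered is closed under limits.

\begin{theorem}[Subconvergence to a covering]\label{subconvergence}
Let $x_n \to x$ in a foliation $X$ and let $\pi_n:(M_n,o_n) \to (L_{x_n},x_n)$ be Riemannian coverings. Then there is a Riemannian covering $\pi:(M,o) \to (L_x,x)$ such that a subsequence of $M_n$ converges smoothly to $M$. If every $\pi_n$ is the identity of $L_{x_n}$, then the covering $\widetilde{L_x}^{\hol} \to L_x$ factors through a Riemannian covering $\widetilde{L_x}^{\hol} \to M$.
\end{theorem}
\begin{proof}
We construct $M$ in Lemma \ref{limitcovering} and prove the convergence in Lemma \ref{subsequence}. If every $\pi_n$ is the identity, Lemma \ref{monodromy} shows that loops with trivial holonomy lift to loops at $o$. So the subgroup defining $\widetilde{L_x}^{\hol}$ is contained in $\pi_*\pi_1(M,o)$, and the lifting criterion \cite[Proposition 1.33]{hatcher} gives the factorization.
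\end{proof}

The next two statements are the main results of \cite{lessa}.

\begin{theorem}[Precompactness]\label{precompactness}
The pointed leaves of a compact $d$-dimensional foliation $X$ belong to a compact set $\M \subset \GH$ whose elements are complete Riemannian $d$-manifolds. On $\M$, smooth convergence and Gromov-Hausdorff convergence are equivalent.
\end{theorem}
\begin{proof}
Let $\M$ consist of all Riemannian coverings of the pointed leaves $L_x$, $x \in X$. Since $X$ is compact, Theorem \ref{subconvergence} shows that every sequence in $\M$ has a subsequence converging smoothly to an element of $\M$. Smooth convergence implies convergence in $\GH$ (Lemma \ref{smoothimpliesgh}), so $\M$ is compact.

If a sequence in $\M$ converges to $M$ in $\GH$, then each of its subsequences has a further subsequence which converges smoothly, necessarily to $M$. By Lemma \ref{criterion} the whole sequence converges smoothly to $M$.
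\end{proof}

\begin{theorem}[Semicontinuity]\label{semicontinuity}
Let $x_n \to x$ in a compact foliation and suppose that $L_{x_n}$ converges to $M$ in $\GH$. Then $M$ is a Riemannian covering of $L_x$, and $\widetilde{L_x}^{\hol}$ is a Riemannian covering of $M$.
\end{theorem}
\begin{proof}
By Theorem \ref{subconvergence} a subsequence converges smoothly to a manifold with these two properties. By Lemma \ref{smoothimpliesgh} that manifold is $M$.
\end{proof}

\subsection{Applications to continuity and stability}

The consequences drawn in \cite[Section 3.2]{lessa} follow as they do there. We give two of them.

\begin{corollary}[\'Alvarez-Candel]
If $x_n \to x$ and all loops in $L_x$ have trivial holonomy, then $L_{x_n}$ converges to $L_x$, both smoothly and in $\GH$.
\end{corollary}
\begin{proof}
For every subsequence, the covering given by Theorem \ref{subconvergence} is trivial. Apply Lemmas \ref{criterion} and \ref{smoothimpliesgh}.
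\end{proof}

\begin{corollary}[Reeb]
If $\widetilde{L_x}^{\hol}$ is compact, then $L_y$ is diffeomorphic to a finite covering of $L_x$ for all $y$ close to $x$.
\end{corollary}
\begin{proof}
Otherwise apply Theorem \ref{subconvergence} to counterexamples $x_n \to x$. The covering $M$ is compact, so all of $M$ embeds in $L_{x_n}$ for some $n$. The image is open and closed, and hence is the whole leaf, a contradiction.
\end{proof}

\section{Elementary facts about smooth convergence}\label{convergence}

In this section we prove three standard facts (compare \cite[Chapter 10]{petersen} and \cite[Sections 4 and 7]{lessa}). The first is the only metric estimate we need, and the other two were used in Section \ref{main}. All manifolds here are complete, connected and of dimension $d$.

\begin{lemma}[Images of balls]\label{balls}
Let $f$ be a smooth embedding into $N$ of a neighborhood of $\overline{B_r}(p) \subset M$. Suppose that $c^{-1}|\xi| \le |Df(\xi)| \le c|\xi|$ for all tangent vectors $\xi$ at points of $\overline{B_r}(p)$. Then:
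\begin{enumerate}
\item $d_N(f(p),f(q)) \le c\,d_M(p,q)$ for all $q \in B_r(p)$.
\item If $d_N(f(p),y) < r/c$, then $y = f(q)$ for some $q \in B_r(p)$ which satisfies $d_M(p,q) \le c\,d_N(f(p),y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, apply $f$ to a minimizing geodesic from $p$ to $q$.

For the second, let $\gamma:[0,1] \to N$ be a minimizing geodesic from $f(p)$ to $y$. Let $s$ be the largest time such that $\gamma([0,s])$ lies in the compact set $f(\overline{B_r}(p))$. The preimage of this arc has length at most $c\,d_N(f(p),y) < r$. Hence $\gamma(s)$ lies in the open set $f(B_r(p))$, which forces $s=1$.
\end{proof}

In particular, in the definition of smooth convergence $f_n(B_{3r}(o))$ contains $B_r(o_n)$ for large $n$. So our definition agrees with the one in \cite{petersen}, which asks for an inclusion of this kind.

\begin{lemma}\label{smoothimpliesgh}
If $(M_n,o_n)$ converges smoothly to $(M,o)$, then it does so in $\GH$.
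\end{lemma}
\begin{proof}
Fix $R$ and write $A = \overline{B_R}(o)$. Take embeddings $f_n:B_{5R}(o) \to M_n$ as in the definition. On $\overline{B_{4R}}(o)$ they satisfy the hypothesis of Lemma \ref{balls} with constants $c_n > 1$ tending to $1$. When $c_n^2 < 3/2$, the lemma applied with $r = 3R$ at the points of $A$ gives
\[c_n^{-1}d_M(p,q) \le d_{M_n}(f_n(p),f_n(q)) \le c_n d_M(p,q) \quad \text{for } p,q \in A,\]
\[\overline{B_{R/c_n}}(o_n) \subset f_n(A) \subset \overline{B_{c_nR}}(o_n).\]
Put $\epsilon_n = (c_n-1)R$. Then $f_n$ changes distances in $A$ by at most $2\epsilon_n$, and the Hausdorff distance from $f_n(A)$ to $\overline{B_R}(o_n)$ is at most $\epsilon_n$. By the first property, the formula
\[\rho(p,y) = \epsilon_n + \inf_{q \in A}\left(d_M(p,q) + d_{M_n}(f_n(q),y)\right)\]
extends the given distances to $A \sqcup \overline{B_R}(o_n)$. By the second, $\rho_R \le 3\epsilon_n \to 0$.
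\end{proof}

Fix $(M,o,g)$ with its Levi-Civita connection $\nabla$. For a pointed manifold $N$ and an integer $j \ge 1$ define
\[\delta_j(N) = \inf_f\ \max_{0 \le i \le j}\ \sup_{B_j(o)}\left|\nabla^i(f^*g_N - g)\right|_g,\]
where $f$ ranges over the pointed smooth embeddings $B_j(o) \to N$, and $\inf\emptyset = \infty$. Restricting embeddings shows that $\delta_j \le \delta_{j+1}$.

\begin{lemma}[Numerical criterion]\label{criterion}
A sequence $M_n$ converges smoothly to $M$ if and only if $\delta_j(M_n) \to 0$ for every $j$. Consequently, if every subsequence has a further subsequence converging smoothly to $M$, then $M_n$ converges smoothly to $M$.
\end{lemma}
\begin{proof}
Given smooth convergence, restrict the embeddings of $B_{j+1}(o)$ to $B_j(o)$. Conversely, choose $j(n) \to \infty$ so slowly that $\delta_{j(n)}(M_n) < 1/j(n)$ for large $n$, and restrict the corresponding embeddings to $B_r(o)$. The last assertion follows because it holds for sequences of numbers.
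\end{proof}

\section{The limit covering}\label{covering}

In this section we construct the covering $M$ of Theorem \ref{subconvergence} and compute its monodromy. We keep the notation of that theorem, and write $d_n$ for the Riemannian distance of $M_n$.

\subsection{The ultraproduct}

Fix a non-principal ultrafilter $\omega$ on $\N$. A property holds for \emph{almost all} $n$ if the set where it holds belongs to $\omega$. Such sets are infinite and are stable under finite intersections, and any property either holds for almost all $n$ or fails for almost all $n$.

From now on limits in $n$ are taken along $\omega$. That is, $a_n \to a$ means that each neighborhood of $a$ contains $a_n$ for almost all $n$. In this sense every sequence in a compact metric space converges. Sequences need only be defined for almost all $n$.

Let $S$ be the set of sequences $y_n \in M_n$, where two sequences are identified if $d_n(y_n,y_n') \to 0$. We write $[y_n]$ for the class of a sequence, and give $S$ the distance
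\[d_S([y_n],[y_n']) = \lim \min(1,d_n(y_n,y_n')).\]

\subsection{Sheets}

Let $h$ be a foliated parametrization and let $P = h(\R^d \times \{t\})$ be a plaque of $L_x$. Choose a sequence $t_n \to t$ and lifts $\varphi_n:\R^d \to M_n$ of the maps $h(\cdot,t_n)$, so that $\pi_n \circ \varphi_n = h(\cdot,t_n)$. We call the map
\[\varphi:\R^d \to S, \qquad \varphi(u) = [\varphi_n(u)],\]
and also its image, a \emph{sheet} over $P$. The parametrization $h$ is regarded as part of the data of $P$.

Each $\varphi_n$ is an embedding, and $\varphi_n^*g_{M_n} = g_{t_n} \to g_t$. Given $u \in \R^d$, we can therefore apply Lemma \ref{balls} to the Euclidean unit ball around $u$. We obtain $c \ge 1$ such that, for almost all $n$,
\begin{align}
|u-v| < 1 \ &\Longrightarrow\ d_n(\varphi_n(u),\varphi_n(v)) \le c|u-v|, \label{upper}\\
d_n(\varphi_n(u),y) < 1/c \ &\Longrightarrow\ y = \varphi_n(v) \text{ with } |u-v| \le c\,d_n(\varphi_n(u),y). \label{lower}
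\end{align}

\begin{lemma}[Sheets are open]\label{sheets}
One has $[y_n] = \varphi(u)$ if and only if $y_n = \varphi_n(u_n)$ for almost all $n$, with $u_n \to u$. The map $\varphi$ is a homeomorphism onto an open subset of $S$.
\end{lemma}
\begin{proof}
The first claim is immediate from \eqref{upper} and \eqref{lower}. Since the $\varphi_n$ are injective, it implies that $\varphi$ is injective. By \eqref{upper}, $\varphi$ is continuous.

If $d_S([y_n],\varphi(u)) < \epsilon < 1/c$, then \eqref{lower} gives $y_n = \varphi_n(v_n)$ with $|u - v_n| \le c\epsilon$. The bounded sequence $v_n$ has a limit $v$, so $[y_n] = \varphi(v)$ with $|u-v| \le c\epsilon$. Thus $\varphi$ is an open map.
\end{proof}

Let $E \subset S$ be the set of classes of sequences $y_n$ such that $\pi_n(y_n)$ converges in $X$ to a point of $L_x$. It contains the point $o = [o_n]$.

\begin{lemma}[The limit covering]\label{limitcovering}
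The formula $\pi([y_n]) = \lim \pi_n(y_n)$ defines a covering map $\pi:E \to L_x$. The preimage of each plaque is the disjoint union of the sheets over it.
\end{lemma}
\begin{proof}
Suppose that $\pi_n(y_n) \to h(u,t) \in P$. Then $\pi_n(y_n) = h(u_n,t_n)$ for almost all $n$, with $u_n \to u$ and $t_n \to t$. Since $\R^d$ is simply connected, $h(\cdot,t_n)$ has a lift $\varphi_n$ with $\varphi_n(u_n) = y_n$. So $[y_n] = \varphi(u)$ for a sheet $\varphi$ over $P$.

Conversely, if $\varphi$ is any sheet over $P$, then by Lemma \ref{sheets} every representative of $\varphi(u)$ projects to a sequence converging to $h(u,t)$. Hence $\pi$ is well defined, $\pi\circ\varphi = h(\cdot,t)$, and $\pi^{-1}(P)$ is the union of the sheets over $P$. By Lemma \ref{sheets} these are open, and $\pi$ maps each of them homeomorphically onto $P$ with its leaf topology.

Finally, if two sheets $\varphi,\varphi'$ over $P$ meet, then by Lemma \ref{sheets} the images of $\varphi_n$ and $\varphi_n'$ meet for almost all $n$. For these $n$ one has $t_n = t_n'$, and then $\varphi_n = \varphi_n'$ by uniqueness of lifts. So $\varphi = \varphi'$.
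\end{proof}

We define $M$ to be the connected component of $o$ in $E$, with the smooth structure and the metric $g$ pulled back from $L_x$. Then $\pi:(M,o) \to (L_x,x)$ is a Riemannian covering, and in particular $M$ is complete. The sheets contained in $M$ are smooth parametrizations which cover it, and they satisfy $\varphi^*g = g_t$.

\subsection{Holonomy}

Suppose in this subsection that every $\pi_n$ is the identity. Then a sheet over a given plaque is described by its sequence $t_n$ alone. Two sequences give the same sheet if and only if they agree for almost all $n$.

\begin{lemma}[Monodromy of the limit covering]\label{monodromy}
Let $\alpha$ be a loop in $L_x$ based at $x$, covered by a closed chain $h_0,\ldots,h_r = h_0$ with holonomy $\psi$. Let $t_n$ be the transverse coordinate of $x_n$ with respect to $h_0$. Then the lift $\widetilde\alpha$ of $\alpha$ starting at $o$ is closed if and only if $\psi(t_n) = t_n$ for almost all $n$. In particular it is closed if $\alpha$ has trivial holonomy.
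\end{lemma}
\begin{proof}
The plaques of $h_i$ contained in $L_x$ are disjoint open subsets of $L_x$. So for $i<r$ the arc $\alpha([s_i,s_{i+1}])$ lies in a single plaque $P_i$ of $h_i$, and $\widetilde\alpha([s_i,s_{i+1}])$ lies in a single sheet over $P_i$. Let $t_n^i$ be the sequence describing this sheet. Let $t_n^r$ describe the sheet over $P_0$ which contains $\widetilde\alpha(1)$.

By Lemma \ref{sheets}, for almost all $n$ the $n$-th term of a representative of $\widetilde\alpha(s_{i+1})$ has transverse coordinate $t_n^i$ with respect to $h_i$, and $t_n^{i+1}$ with respect to $h_{i+1}$. Hence $t_n^{i+1} = \psi_i(t_n^i)$. For the same reason $t_n^0 = t_n$, and so $t_n^r = \psi(t_n)$ for almost all $n$.

The lift is closed exactly when its endpoints lie in the same sheet over $P_0$, that is, when $t_n^r = t_n^0$ for almost all $n$.
\end{proof}

\section{Convergence to the limit covering}\label{embeddings}

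In this section we embed bounded pieces of $M$ in the manifolds $M_n$, which completes the proof of Theorem \ref{subconvergence}. The coverings $\pi_n$ are arbitrary again.

\subsection{Approximations}

An \emph{approximation} on an open set $W \subset M$ is a sequence of smooth maps $f_n:W \to M_n$ such that $[f_n(p)] = p$ for all $p \in W$, and $f_n^*g_{M_n} \to g$ smoothly on compact subsets of $W$. Both conditions are local on $W$.

When working in a sheet $V = \varphi(\R^d) \subset M$ we identify $V$ with $\R^d$ by means of $\varphi$. With this convention the maps $\varphi_n$ are an approximation on $V$. The next lemma says that all approximations are close to this one.

\begin{lemma}[Approximations in a sheet]\label{local}
Let $W$ be an open subset of a sheet $V$. Smooth maps $f_n:W \to M_n$ form an approximation if and only if, for each compact $K \subset W$, the maps $\tau_n = \varphi_n^{-1}\circ f_n$ are defined near $K$ for almost all $n$ and converge to the identity in $C^k(K)$ for every $k$.
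\end{lemma}
\begin{proof}
The condition is sufficient by Lemma \ref{sheets} and the identity
\begin{equation}\label{isometry}
f_n^*g_{M_n} = \tau_n^*g_{t_n}.
\end{equation}

Conversely, let $f_n$ be an approximation and fix $u \in W$. For almost all $n$ the $f_n$ have a common Lipschitz constant on a fixed ball around $u$, and $d_n(f_n(u),\varphi_n(u)) \to 0$. So by \eqref{lower} there is a closed ball $B \subset W$ around $u$ on which, for almost all $n$, the map $\tau_n$ is defined and takes values in the unit ball around $u$. By Lemma \ref{sheets}, $\tau_n(v) \to v$ for each $v \in B$.

The metrics $a_n = f_n^*g_{M_n}$ and $b_n = g_{t_n}$ both converge smoothly to $g_t$. By \eqref{isometry}, $\tau_n$ is a local isometry from $a_n$ to $b_n$ on $B$ for almost all $n$. This bounds the first derivatives of $\tau_n$. Since local isometries preserve the Levi-Civita connection, we also have
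\[\partial_i\partial_j\tau_n^k = \sum_l \Gamma^l_{ij}(a_n)\,\partial_l\tau_n^k - \sum_{l,m}\left(\Gamma^k_{lm}(b_n)\circ\tau_n\right)\partial_i\tau_n^l\,\partial_j\tau_n^m,\]
where the $\Gamma$ are the Christoffel symbols of the indicated metrics.

Differentiating this equation repeatedly shows that, for each $k$, the $C^{k+1}(B)$ norm of $\tau_n$ is bounded by a constant for almost all $n$. By the Arzel\`a-Ascoli theorem almost all $\tau_n$ lie in a compact subset of $C^k(B)$. They therefore have a limit in $C^k(B)$, which must be the identity. Finitely many such balls cover $K$.
\end{proof}

\subsection{Patching}

\begin{lemma}[Existence of approximations]\label{patching}
Every compact set $K \subset M$ containing $o$ has a neighborhood on which there is an approximation with $f_n(o) = o_n$.
\end{lemma}
\begin{proof}
Suppose we have an approximation $f_n$ on an open neighborhood $W$ of a compact set $A$. Let $B$ be a compact subset of a sheet $V$, and let $w_n \to 0$ in $\R^d$. We claim that there is an approximation $F_n$ on a neighborhood of $A \cup B$ with $F_n(u) = \varphi_n(u+w_n)$ for $u \in B$.

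Take a smooth function $\lambda:M \to [0,1]$ with compact support in $V$ which equals $1$ on an open set $W_B \supset B$. Take an open set $W_A \supset A$ with compact closure in $W$, and an open set $O \supset \overline{W_A}\cap\supp\lambda$ with compact closure in $W \cap V$. By Lemma \ref{local}, $\tau_n = \varphi_n^{-1}\circ f_n$ is defined on $O$ for almost all $n$. Set
\[F_n(u) = \begin{cases}
f_n(u) & \text{on } W_A \setminus \supp\lambda,\\
\varphi_n\big(\lambda(u)(u+w_n) + (1-\lambda(u))\tau_n(u)\big) & \text{on } W_A \cap O,\\
\varphi_n(u+w_n) & \text{on } W_B.
\end{cases}\]
These three open sets cover $W_A \cup W_B$, and the formulas agree on their overlaps. In the last two formulas the argument of $\varphi_n$ converges smoothly to the identity, so by Lemma \ref{local} each formula is an approximation. This proves the claim.

Now write $K$ as a finite union of compact sets, each contained in a sheet. Starting from $A = \emptyset$, add them one at a time using the claim with $w_n = 0$. Then apply the claim once more with $B = \{o\}$, choosing $w_n \to 0$ so that $\varphi_n(o+w_n) = o_n$. This is possible by Lemma \ref{sheets}.
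\end{proof}

\subsection{Injectivity and smooth convergence}

\begin{lemma}\label{injective}
If $f_n$ is an approximation on $W$ and $K \subset W$ is compact, then $f_n$ is injective on $K$ for almost all $n$.
\end{lemma}
\begin{proof}
Otherwise, for almost all $n$ there are $p_n \neq q_n$ in $K$ with $f_n(p_n) = f_n(q_n)$. Let $p$ and $q$ be the limits of these sequences. In a sheet around $p$ one has $\tau_n(p_n) \to p$ by Lemma \ref{local}, so $[f_n(p_n)] = p$ by Lemma \ref{sheets}. Likewise $[f_n(q_n)] = q$, and therefore $p = q$.

On a fixed Euclidean ball around $p$ one has $\|D\tau_n - I\| \le 1/2$ for almost all $n$, so $f_n = \varphi_n\circ\tau_n$ is injective on this ball. But the ball contains $p_n$ and $q_n$ for almost all $n$, a contradiction.
\end{proof}

\begin{lemma}[Smooth convergence]\label{subsequence}
A subsequence of $(M_n,o_n)$ converges smoothly, in the ordinary sense, to $(M,o)$.
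\end{lemma}
\begin{proof}
Fix $j \ge 1$. Since $M$ is complete, $K = \overline{B_j}(o)$ is compact, and Lemma \ref{patching} gives a pointed approximation $f_n$ near $K$. For almost all $n$ the map $f_n$ is an immersion on $K$, because $f_n^*g_{M_n} \to g$, and it is injective on $K$ by Lemma \ref{injective}. So it embeds $B_j(o)$ in $M_n$, and it follows that $\delta_j(M_n) \to 0$ along $\omega$.

Since the sets in $\omega$ are infinite, we can choose $n_1 < n_2 < \cdots$ with $\delta_j(M_{n_j}) < 1/j$. Then $\delta_i(M_{n_j}) < 1/j$ whenever $i \le j$, and $M_{n_j}$ converges smoothly to $M$ by Lemma \ref{criterion}.
\end{proof}

\end{document}
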